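# Large Perturbations of Travelling Waves for a Damped Hyperbolic Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fronts of the equation $\epsilon u_{tt}+u_t=\Delta u+u-u^2$ in $\mathbf R^n$, $1\le n\le4$. Gallay and Raugel proved their stability under small perturbations in a weighted energy space, and under certain large perturbations when $n=1$ and $\epsilon$ is small. We classify all solutions with data in that space, for every $\epsilon>0$ and every speed parameter $c\ge2$. Either the solution blows up in finite time, or it converges to the front, or it converges to the front minus a single standing ground state. The first two cases occur on open sets of data whose union is dense. In particular, every global solution converges to the front in the moving frame, and every nonnegative solution converges to it in the full norm. No Maximum Principle is used.

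## 1. Introduction

This paper concerns the hyperbolic Kolmogorov–Petrovsky–Piskunov (KPP) equation
$$\epsilon\ddot u+\dot u=\Delta_\xi u+u-u^2,\qquad \xi\in\mathbf R^n,\quad 1\le n\le4,\tag{1.1}$$
where $\epsilon>0$ and a dot denotes the time derivative at fixed $\xi$. For each $c\ge2$, the equation
$$g''+cg'+g-g^2=0\tag{1.2}$$
has a solution with $g'<0$, $g(-\infty)=1$, $g(+\infty)=0$, see [AW]. We fix the same translate as in [GR1], and set
$$m=1+\epsilon c^2,\qquad x=\sqrt m\,\xi_1-ct,\qquad z=(x,\xi_2,\dots,\xi_n).$$
Then $u=g(x)$ is a travelling wave of (1.1).

Gallay and Raugel [GR1] showed that these waves are locally stable for all $\epsilon>0$. For $n=1$ they also treated large perturbations, using the hyperbolic Maximum Principle. This requires $u\ge dg$ with $d>0$, and the condition $4\epsilon(d+K)\le1$, where $K$ bounds the perturbation. They later considered concave nonlinearities [GR2] and obtained the exact asymptotics of small, localized perturbations for $n=1$, $c=2$ [GR3]. Global results without a Maximum Principle have been proved by the variational method of Risler [Ri], for bistable fronts [GJ] and for pushed fronts [Lu], [OR]. The KPP fronts belong to neither class. Moreover, the potential of (1.1) is unbounded below, so solutions may blow up and global solutions have no obvious bound. We know of no published result on large perturbations of the fronts of (1.1) when $\epsilon$ is large or $n\ge2$.

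Our aim is to remove the restrictions on the size and sign of the perturbation, on $\epsilon$, and to one space dimension. Let
$$\gamma=\frac c2-\sqrt{\frac{c^2}4-1}\in(0,1],\qquad a(x)=e^{-\gamma x},\qquad u=g+p,\qquad p=aw .$$
In the variables $(\xi,t)$ the perturbation satisfies
$$\mathcal Pp+(2g-1)p+p^2=0,\qquad \mathcal Pp:=\epsilon\ddot p+\dot p-\Delta_\xi p .\tag{1.3}$$
With the subscript $t$ denoting the derivative at fixed $z$, this is equivalent to
$$\epsilon w_{tt}+(1+2\epsilon c\gamma)w_t-2\epsilon cw_{xt}=\Delta_zw+\sqrt{c^2-4}\,w_x-2gw-aw^2 .\tag{1.4}$$

**Function spaces.** We write $Y$ for $H^1\times L^2$ in the variable $z$, and $\mathcal H$ for $H^1\times L^2$ in the variable $\xi$. For $W=(w,w_t)$ we set
$$\|W\|_Z^2=\|W\|_Y^2+\|aW\|_Y^2 .$$
Up to equivalence of norms, $Z$ is the space $Z^1_\epsilon$ of [GR1]. The norm $\|aW\|_Y$ is equivalent to $\|(p,\dot p)\|_{\mathcal H}$. The norm $\|W\|_Y$ controls the perturbation on every half-space $x\ge-L$. Each $\Phi\in Z$ determines a maximal solution $W\in C^0([0,T^*),Z)$ of (1.4) with $W(0)=\Phi$, see Appendix A.

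Let $Q\in H^1(\mathbf R^n)$ be the positive radial solution of $-\Delta Q+Q=Q^2$. Then $1-Q$ is a stationary solution of (1.1). Our main result is the following.

**Theorem 1.1.** *Let $1\le n\le4$, $\epsilon>0$ and $c\ge2$. For every $\Phi\in Z$, exactly one of the following holds.*

**(B)** *$T^*<\infty$, and $\|W(t)\|_Z\to\infty$ as $t\to T^*$.*

**(S)** *$T^*=\infty$, and $\|W(t)\|_Z\to0$ as $t\to\infty$.*

**(T)** *$T^*=\infty$, $\|W(t)\|_Y\to0$, and there is a point $\xi_0\in\mathbf R^n$ such that*
$$\lim_{t\to\infty}\Bigl(\|u(t)-g+Q(\cdot-\xi_0)\|_{H^1}+\|\dot p(t)\|_{L^2}\Bigr)=0 .$$

Let $\mathcal B,\mathcal S,\mathcal T\subset Z$ be the three corresponding sets of data, so that $\mathcal S$ is the basin of attraction of the wave.

**Theorem 1.2.** *The three sets are nonempty, and $\mathcal S$ and $\mathcal B$ are open. The set $\mathcal T$ is closed and nowhere dense, and $\mathcal T=\partial\mathcal S\cup\partial\mathcal B$.*

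**Corollary 1.3.** *Suppose that $u\ge-M$ a.e. on $\mathbf R^n\times[0,T^*)$ for some $M\ge0$. Then $T^*=\infty$ and $\|W(t)\|_Y\to0$. If $M<Q(0)-1$, in particular if $M<1/2$, then* (S) *holds.*

**Remarks.**

1) Theorem 1.3 of [GR1] with $d=0$ provides a class of data for which $u\ge0$. Convergence of these solutions in the norm $\|aW\|_Y$ was left open there, see the remark after Proposition 4.5 of that paper. Corollary 1.3 proves it.

2) In case (S) the solution enters the ball in which Theorem 1.1 of [GR1] applies. The decay rate obtained there for $c=2$ therefore holds on the whole basin.

3) We do not give a test which decides the case for an arbitrary $\Phi$. The proof uses the homogeneity of the nonlinearity $u^2$, and our constants are not claimed to be uniform as $\epsilon\to0$.

The main step is an a priori estimate for all global solutions. After a Lorentz transformation, we test the equation with multipliers for which the cubic terms cancel exactly. One of them is a dual form of Levine's concavity method [Le]. The other is a translation multiplier in the spirit of Pohozaev and Morawetz, and its quadratic form is positive because of a Hardy inequality for the KPP profile. We borrow from [GJ] the idea of subtracting a small solution so that the remainder is supported to the left of a light ray.

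Behind the front, (1.3) is close to a damped Klein–Gordon equation. There we adapt ideas developed for that equation by Cazenave [Ca] (in the undamped case), Feireisl [Fe], and Côte, Martel and Yuan [CMY]. Côte and Du [CD] excluded multi-solitons of one sign for powers greater than $2$. We need the power $2$ with a forcing term, and give a short proof using the functional of Haraux and Jendoubi [HJ].

Section 2 contains the multiplier estimates, and Section 3 applies them to global solutions. Convergence in the moving frame is proved in Section 4. Section 5 describes the region behind the front and completes the proof of Theorem 1.1. Theorem 1.2 and Corollary 1.3 are proved in Section 6. The results quoted from the literature are collected in Appendix A.

**Notation.** We write $\|\cdot\|$ for the spatial $L^2$ norm, and $Dp$ for the space-time gradient. Different linear coordinates give equivalent values of $|Dp|$. Unless stated otherwise, $C$ depends only on $n,\epsilon,c$. We use the embeddings $H^1\subset L^4$ and $L^{4/3}\subset H^{-1}$ without further mention.

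## 2. Multiplier Estimates

### 2.1. Time Weights

For $S>0$ and $\lambda>0$, let $\varphi$ be one of the functions
$$\varphi(\tau)=(1-\tau/S)_+^{12},\qquad \varphi(\tau)=(e^{-\lambda\tau}-e^{-\lambda S})_+^{12},\tag{2.1}$$
and let $\psi=-\varphi'\ge0$. In both cases $\varphi^{1/12}$ and $\psi^{1/11}$ are convex. Hence both $f=\varphi$ and $f=\psi$ satisfy
$$f''\ge0,\qquad (f')^2\le\tfrac{11}{10}ff'' .\tag{2.2}$$

We consider an equation on $\mathbf R\times\mathbf R^n$ of the form
$$\beta q_{\tau\tau}+q_\tau-\Delta q+Vq+bq^2=F .\tag{2.3}$$
Here $\beta>0$, the functions $V$ and $V_\tau$ are bounded, and $b$ is smooth, positive and independent of $\tau$. We call a solution *admissible* if it vanishes for $\tau$ sufficiently negative, and if $q,Dq,bq^2,F$ belong to $L^2((-\infty,T)\times\mathbf R^n)$ for all $T$.

For such solutions, the integrations by parts below are justified by mollification, because the constant-coefficient part of (2.3) is in $L^2$. The cubic terms are handled by the chain rule, since $bq^3$ and $bq^2Dq$ are integrable on these strips.

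Writing $\iint f''q^2=-2\iint f'qq_\tau$ and using (2.2) with the Cauchy–Schwarz inequality, we find
$$\iint f''q^2\le\frac{22}5\iint fq_\tau^2,\qquad f\in\{\varphi,\psi\}.\tag{2.4}$$

**Lemma 2.1.** *Every admissible solution of (2.3) satisfies*
$$\iint\Bigl(\frac4{15}\varphi q_\tau^2+\frac\beta{10}\psi q_\tau^2+\frac\psi6\bigl(|\nabla q|^2+Vq^2\bigr)-\frac\varphi2V_\tau q^2\Bigr)\le\iint F\Bigl(\varphi q_\tau-\frac\psi3q\Bigr).\tag{2.5}$$

**Proof.** Multiply (2.3) by $\varphi q_\tau-\psi q/3$ and integrate. The cubic term is $\partial_\tau(\varphi bq^3/3)$, whose integral vanishes. The first four terms of (2.3) give, in order, the integrals of
$$\frac{5\beta}6\psi q_\tau^2-\frac\beta6\psi''q^2,\qquad \varphi q_\tau^2-\frac16\varphi''q^2,\qquad\frac\psi6|\nabla q|^2,\qquad\frac\psi6Vq^2-\frac\varphi2V_\tau q^2 .$$
It remains to apply (2.4). $\square$

### 2.2. A Hardy Inequality for the Front

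From now on,
$$\theta=c/2\ge1,\qquad V_0(x)=\theta^2-1+2g(x),\qquad G(q)=\int\bigl(|\nabla q|^2+V_0q^2\bigr)dz .$$

**Lemma 2.2.** *The profile satisfies*
$$0<-g'<\gamma g(1-g),\qquad 1/g\le C(1+e^{\gamma x}).\tag{2.6}$$
*Moreover, for all $q\in H^1(\mathbf R^n)$,*
$$\tilde G(q):=G(q)+\frac3\theta\int g'q^2\,dz\ \ge\ \frac1{16}G(q).\tag{2.7}$$

**Proof.** Let $k=g'+\gamma g(1-g)$. By (1.2) and the relation $\gamma(c-\gamma)=1$,
$$k'+(c-\gamma+2\gamma g)k=2\gamma^2g^2(1-g)>0 .$$
Since $k$ is bounded and $c-\gamma>0$, integration from $-\infty$ gives $k>0$. It follows that $(1/g-1)'<\gamma(1/g-1)$, which gives the bound on $1/g$.

Expanding $\int(q_x-\frac65gq)^2\ge0$, we obtain $\int q_x^2\ge-\int(\frac65g'+\frac{36}{25}g^2)q^2$. Since $3g'/\theta\ge3g'$ and $g'\ge-g(1-g)$,
$$\tilde G(q)\ge\int\Bigl(V_0+\frac95g'-\frac{36}{25}g^2\Bigr)q^2\ge\int\Bigl(\theta^2-1+\frac g5+\frac9{25}g^2\Bigr)q^2\ge\frac1{10}\int V_0q^2 .$$
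Also $V_0+3g'/\theta\ge-V_0/2$, so $\|\nabla q\|^2\le\tilde G+\frac12\int V_0q^2\le6\tilde G$. Adding the two bounds gives (2.7). $\square$

### 2.3. The Translation Multiplier

**Lemma 2.3.** *Let $V=V_0$, $b=e^{-\theta x}$ and $\Lambda q=\frac\theta3q-q_x$. There exist $\kappa,\kappa_1>0$, depending only on $\beta$ and $\theta$, such that every admissible solution of (2.3) satisfies*
$$\kappa_1\iint\varphi\bigl(q_\tau^2+|\nabla q|^2+V_0q^2\bigr)\le\iint F\,\mathcal Mq,\qquad\mathcal Mq:=\varphi q_\tau-\frac\psi3q+\kappa\varphi\Lambda q .\tag{2.8}$$

**Proof.** Multiply (2.3) by $\varphi\Lambda q$. The cubic term is $-\partial_x(\varphi e^{-\theta x}q^3/3)$, and again drops out. The spatial terms give
$$\int(-\Delta q+V_0q)\Lambda q\,dz=\frac\theta3\tilde G(q)\ge\frac\theta{48}G(q).$$
The time derivatives give
$$\iint\varphi(\beta q_{\tau\tau}+q_\tau)\Lambda q=\iint\Bigl(\frac\theta6(\psi+\beta\varphi'')q^2-(\varphi+\beta\psi)q_\tau q_x-\frac{\beta\theta}3\varphi q_\tau^2\Bigr),$$
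where the first term on the right is nonnegative. With $K=\|q_\tau\|^2$ and $G=G(q)$, we deduce
$$\iint F\varphi\Lambda q\ge\int\Bigl(\frac\theta{48}\varphi G-\frac{\beta\theta}3\varphi K-(\varphi+\beta\psi)\sqrt{KG}\Bigr)d\tau .$$
We bound $\varphi\sqrt{KG}$ by $\varphi(\theta G/96+24K/\theta)$, and $\psi\sqrt{KG}$ by $\psi(K+G)/2$. We then add $\kappa$ times the resulting inequality to (2.5), in which $V_\tau=0$. For small $\kappa$, all the negative terms are absorbed. $\square$

## 3. Space-Time Estimates

In Sections 3–5, $W$ is a global solution of (1.4) with data $\Phi$. We write $C_\Phi$ for constants which may depend on $\Phi$, but *can be chosen uniformly for all data of global solutions in a given compact subset of $Z$*. This uniformity is used in Section 6.

By Theorem A.1, there is $t_1\in(0,1]$ such that $\|W(t)\|_Z\le C_\Phi$ on $[0,t_1]$, and $t_1$ is uniform on bounded sets of data. Let $\vartheta(t)\in[0,1]$ be smooth, equal to $0$ for $t\le t_1/2$ and to $1$ for $t\ge t_1$. Functions multiplied by $\vartheta$ are extended by zero to $t<0$.

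### 3.1. The Region Near and Ahead of the Front

**Proposition 3.1.** *For every $L>0$,*
$$\int_0^\infty\!\!\int_{x\ge-L}e^{\gamma x}\bigl(|Dp|^2+p^2\bigr)\,dz\,dt\le C_\Phi(L).\tag{3.1}$$

**Proof.** *Step 1: removing the tail.* Let $\delta\le\delta_0$ be a small constant, to be chosen in terms of $n,\epsilon,c$ only. Multiply $\Phi$ by a fixed smooth cutoff, translated so as to equal $0$ for $x\le R-1$ and $1$ for $x\ge R$. For large $R>0$ the product has norm at most $\delta$ in $Z$, and $R$ can be chosen uniformly on compact sets.

Let $\tilde p=a\tilde w$ be the solution with these truncated data. By Theorem A.1 and (2.6), it is global and
$$\sup_{t\ge0}\|\tilde p(t)/g\|_{L^4}\le C\delta,\qquad\int_0^\infty\!\!\int\bigl(|D\tilde w|^2+g\tilde w^2\bigr)dz\,dt\le C .\tag{3.2}$$
The difference $r=p-\tilde p$ solves
$$\mathcal Pr+(2g-1+2\tilde p)r+r^2=0,$$
and its data vanish for $x\ge R$. By finite speed of propagation,
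$$r=0\quad\text{for }x\ge R+c_+t,\qquad c_+=\sqrt{m/\epsilon}-c .\tag{3.3}$$
This follows from the usual energy estimate on the half-spaces in (3.3), since $p+\tilde p$ is bounded in $L^4$ on bounded time intervals.

*Step 2: the Lorentz frame.* Set $\tau=(t-\epsilon cx)/m$ and $\beta=\epsilon/m$. In the variables $(\tau,z)$, a direct calculation gives
$$\mathcal P=\beta\partial_\tau^2+\partial_\tau-\Delta_z-c\,\partial_x .$$
Hence $q=\vartheta(t)e^{\theta x}r$ solves (2.3) with $V=V_0$, $b=e^{-\theta x}$ and
$$F=-2\tilde pq+F_0,\qquad F_0=e^{\theta x}\bigl([\mathcal P,\vartheta]r+(\vartheta^2-\vartheta)r^2\bigr).$$

With $s=c\sqrt\epsilon$, we have $\epsilon cc_+=s/(s+\sqrt{1+s^2})<1/2$. By (3.3), $m\tau\ge t/2-\epsilon cR$ on the support of $q$. Thus $\tau$ is bounded below on this support. Also, $t$ and $x=(t-m\tau)/(\epsilon c)$ are bounded on its intersection with $\{\tau\le T\}$. It follows that $q$ is admissible.

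*Step 3: the estimate.* Take $\varphi=(1-\tau/S)_+^{12}$ with $S\ge1$, and let
$$\mathcal D=\iint\varphi\bigl(q_\tau^2+|\nabla q|^2+V_0q^2\bigr)<\infty .$$
The function $F_0$ is supported in $0\le t\le t_1$, $x\le R+c_+t_1$. On that part of the support of $q$, the weights $e^{\theta x},\varphi,\psi$ are bounded by $C_\Phi$, independently of $S$. Therefore $|\iint F_0\mathcal Mq|\le C_\Phi$.

To bound the other term, let $\rho=(g\varphi)^{1/2}q$. We have $2g\le V_0$, $|g'|\le g$ and $\psi^2/\varphi\le\frac{11}{10}\varphi''$. Together with (2.4), these inequalities give
$$\iint_{\tau<S}\frac g\varphi\,|\mathcal Mq|^2\le C\mathcal D,\qquad\iint\bigl(|D\rho|^2+\rho^2\bigr)\le C\mathcal D .$$
We now apply the Sobolev inequality on the slices $t=\text{const}$. By (3.2),
$$\iint\Bigl|\frac{\tilde p}g\rho\Bigr|^2\le C\delta^2\int\|\rho(t)\|_{H^1}^2dt\le C\delta^2\mathcal D .$$
The Cauchy–Schwarz inequality then yields $|\iint\tilde pq\,\mathcal Mq|\le C\delta\mathcal D$.

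Lemma 2.3 thus gives $\kappa_1\mathcal D\le C\delta\mathcal D+C_\Phi$, with $C$ independent of $S$, $R$ and $\Phi$. We fix $\delta$ so that $C\delta\le\kappa_1/2$, and let $S\to\infty$. By Fatou's lemma,
$$\iint\bigl(|Dq|^2+gq^2\bigr)\le C_\Phi .\tag{3.4}$$

*Step 4: conclusion.* On $x\ge-L$, (2.6) gives $e^{-\gamma x}\le C(L)g$. Since $\gamma\le\theta$, also $e^{(\gamma-2\theta)x}\le C(L)g$. For $t\ge t_1$ we have $p=e^{-\gamma x}\tilde w+e^{-\theta x}q$, so this part of (3.1) follows from (3.2) and (3.4). On $[0,t_1]$ we use the bound on $\|W\|_Z$. $\square$

### 3.2. The Region Behind the Front

The point $g=1$ is a saddle of (1.2), so $1-g$ and $g'$ decay exponentially as $x\to-\infty$. We fix $\mu>0$ so small that
$$2\mu\le\gamma,\qquad m\mu^2\le\tfrac14,\qquad30m\mu\le c,\qquad1-g+|g'|\le Ce^{2\mu x}.\tag{3.5}$$

**Proposition 3.2.** *The function*
$$B(t)=\int\bigl(e^{\gamma x}+e^{2\mu x}\bigr)\bigl(|Dp|^2+p^2\bigr)dz$$
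*satisfies $\int_0^\infty B(t)\,dt\le C_\Phi$.*

**Proof.** We work in the variables $(t,\xi)$. Let $k=\mu\sqrt m$ and $q=\vartheta e^{k\xi_1}p$. Note that $e^{k\xi_1}=e^{\mu x}e^{\mu ct}$. Then $q$ is an admissible solution of (2.3), with $\tau=t$, $\beta=\epsilon$, $b=e^{-k\xi_1}$ and
$$V=2g-1-k^2,\qquad F=-2k\,\partial_{\xi_1}q+F_0 .$$
Here $F_0=e^{k\xi_1}([\mathcal P,\vartheta]p+(\vartheta^2-\vartheta)p^2)$ is supported in $0\le t\le t_1$, and it contributes at most $C_\Phi$ to (2.5).

We use the second weight in (2.1), with $12\lambda=2\mu c$. It satisfies
$$2\mu c\,\varphi\le\psi\le2\mu c\,e^{-2\mu ct}.$$
Since $\int q\,\partial_{\xi_1}q\,d\xi=0$, the first term of $F$ contributes at most
$$\iint\varphi\Bigl(\frac15\dot q^2+5k^2|\nabla q|^2\Bigr)\le\iint\Bigl(\frac\varphi5\dot q^2+\frac\psi{12}|\nabla q|^2\Bigr),$$
where we used $30m\mu\le c$.

Choose $L$ such that $g\ge7/8$ and $|g'|\le\mu/12$ for $x\le-L$. In that region $V\ge1/2$. Since $\dot V=2c|g'|$, we obtain everywhere
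$$\frac\psi6V-\frac\varphi2\dot V\ge\frac\psi{24}-Ce^{-2\mu ct}\mathbf 1_{\{x\ge-L\}} .$$
Lemma 2.1 and Proposition 3.1 now give
$$\iint\Bigl(\frac\varphi{15}\dot q^2+\frac\psi{12}|\nabla q|^2+\frac\psi{24}q^2\Bigr)\le C_\Phi+C\int_0^\infty\!\!\int_{x\ge-L}e^{2\mu x}p^2\le C_\Phi .$$
Letting $S\to\infty$, we find $\iint e^{2\mu x}(|Dp|^2+p^2)\le C_\Phi$. The weight $e^{\gamma x}$ is controlled by this bound on $x\le0$, and by (3.1) on $x\ge0$. $\square$

## 4. Stability in the Moving Frame

The energy
$$E(t)=\int\Bigl(\frac\epsilon2\dot p^2+\frac12|\nabla_\xi p|^2+\bigl(g-\tfrac12\bigr)p^2+\frac13p^3\Bigr)d\xi$$
satisfies
$$\dot E=-\|\dot p\|^2-c\int g'p^2\,d\xi .\tag{4.1}$$

**Proposition 4.1.** *The energy has a finite limit $E_\infty$, and*
$$\int_0^\infty\|\dot p\|^2dt+\sup_{t\ge0}\|(p,\dot p)\|_{\mathcal H}\le C_\Phi .\tag{4.2}$$

**Proof.** Apply Lemma 2.1 in the variables $(t,\xi)$ to $q=\vartheta p$, with $b=1$, $V=2g-1$ and $\varphi=(1-t/S)_+^{12}$, $S\ge1$. By (3.5), $V\ge-Ce^{2\mu x}$ and $\dot V\le Ce^{2\mu x}$. Hence
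$$\int\varphi\|\dot q\|^2dt\le C_\Phi+C\int_0^\infty B\,dt .$$
Letting $S\to\infty$ gives the first bound in (4.2). By (4.1) and Proposition 3.2, $\int_0^\infty|\dot E|\,dt\le C_\Phi$. So $E$ converges, and $|E|\le C_\Phi$.

Let $I=\|p\|^2$. Multiplying (1.3) by $p$ and expressing $\int p^3$ in terms of $E$, we obtain
$$\epsilon\ddot I+\dot I=5\epsilon\|\dot p\|^2+\int\bigl(|\nabla p|^2+(2g-1)p^2\bigr)d\xi-6E\ \ge\ \|p\|_{H^1}^2-CB-C_\Phi .$$
Multiply this by $\zeta(t-t_0)^2$, where $t_0\ge0$ and $\zeta\in C_c^\infty(0,3t_1)$ equals $1$ on $[t_1,2t_1]$. The left-hand side gives
$$\int(\zeta^2-2\epsilon\zeta\zeta')\dot I\,dt\le\frac12\int\zeta^2\|p\|^2dt+C_\Phi\int_0^\infty\|\dot p\|^2dt .$$
Consequently, $\mathcal N=\epsilon\|\dot p\|^2+\|p\|_{H^1}^2$ satisfies $\int_s^{s+t_1}\mathcal N\,dt\le C_\Phi$ for all $s\ge0$.

On the other hand, (1.3) implies
$$\dot{\mathcal N}\le2\int\dot p\bigl(2(1-g)p-p^2\bigr)d\xi\le C(1+\mathcal N^{1/2})\mathcal N .$$
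Thus $\mathcal N(t)\le C_\Phi\mathcal N(s)$ whenever $0\le t-t_1\le s\le t$. Averaging over $s$ completes the proof. $\square$

**Proposition 4.2.** *One has $\sup_{t\ge0}\|W(t)\|_Z\le C_\Phi$, and $\|W(t)\|_Y\to0$ as $t\to\infty$.*

**Proof.** Let $e^{tA}$ be the $C^0$-semigroup on $Y$ defined by (1.4) without the term $aw^2$. For this linear equation we use the quadratic part of a functional from [GR1]:
$$\mathcal E=\int\Bigl(\epsilon^2w_t^2+\epsilon|\nabla w|^2+2\epsilon gw^2+\bigl(\tfrac12+\epsilon c\gamma\bigr)w^2+\epsilon ww_t\Bigr)dz .$$
It is equivalent to $\|W\|_Y^2$. Since $\gamma/c\le1/2$,
$$\frac{d\mathcal E}{dt}=-\int\bigl((\epsilon+4\epsilon^2c\gamma)w_t^2+4\epsilon\gamma w_xw_t+|\nabla w|^2+2gw^2\bigr)\le-\int\Bigl(\epsilon w_t^2+\frac12|\nabla w|^2+2gw^2\Bigr).$$
Hence $e^{tA}$ is bounded, $\ker A=\{0\}$, and $\|w_t\|^2+\|\nabla w\|^2$ is integrable in time along every linear solution.

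If the data lie in the range of $A$, then $w$ is the time derivative of another linear solution, so $\|w\|^2$ is integrable too. The nonincreasing function $\mathcal E$ then tends to zero. By the mean ergodic theorem for bounded semigroups on a Hilbert space, $Y=\ker A\oplus\overline{\operatorname{ran}A}$. Therefore $e^{tA}\to0$ strongly on $Y$.

For the nonlinear solution,
$$W(t)=e^{tA}\Phi-\epsilon^{-1}\int_0^te^{(t-s)A}\bigl(0,aw(s)^2\bigr)ds,\qquad\|aw^2\|=\|e^{\gamma x/2}p\|_{L^4}^2\le CB .$$
By Proposition 3.2, $\|W(t)\|_Y\le C_\Phi$, and dominated convergence gives $\|W(t)\|_Y\to0$. The bound in $Z$ follows using (4.2). $\square$

## 5. Asymptotics Behind the Front

In this section, constants may depend on the solution, and we work in the variables $(t,\xi)$. The function $P=-p=g-u$ satisfies
$$\mathcal PP+P=P^2+h,\qquad h=2(1-g)P .\tag{5.1}$$
We set
$$J(U)=\int\Bigl(\frac12|\nabla U|^2+\frac12U^2-\frac13U^3\Bigr)d\xi,\qquad J'(U)=-\Delta U+U-U^2 .$$
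In particular $J(Q)=\frac16\int Q^3>0$. By Fourier transformation, the linear evolution of $\mathcal P+1$ decays exponentially in $\mathcal H$ and in $L^2\times H^{-1}$.

### 5.1. Decomposition into Ground States

**Lemma 5.1.** *One has $\|\dot P(t)\|\to0$. There exist an integer $N\ge0$ and points $\xi^1(t),\dots,\xi^N(t)$ such that, as $t\to\infty$,*
$$\Bigl\|P(t)-\sum_{j=1}^NQ(\cdot-\xi^j(t))\Bigr\|_{H^1}\to0,\qquad|\xi^i-\xi^j|\to\infty\ \ (i\ne j),\qquad|\xi^j(t)|=o(t).\tag{5.2}$$

**Proof.** For every $L$, we have $\|h\|\le C(1-g(-L))+C(L)\|W\|_Y$. So $\|h(t)\|\to0$.

By Propositions 3.2 and 4.1, $\dot h=2(1-g)\dot P+2cg'P$ belongs to $L^2(\mathbf R_+,L^2)$. Also $\|P\dot P\|_{H^{-1}}\le C\|\dot P\|$. Differentiating (5.1), we see that $(\mathcal P+1)\dot P\in L^2(\mathbf R_+,H^{-1})$. Duhamel's formula gives $(\dot P,\ddot P)\to0$ in $L^2\times H^{-1}$. It follows that
$$J'(P(t))\to0\ \text{ in }H^{-1},\qquad J(P(t))\to E_\infty .$$

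Let $P^-=\max(-P,0)$. Then
$$\langle J'(P),-P^-\rangle=\|P^-\|_{H^1}^2+\int(P^-)^3,$$
so $P^-\to0$ in $H^1$. We may thus apply Theorem A.3 to the positive part of $P$ along any sequence of times tending to infinity. The number of profiles is always $N=E_\infty/J(Q)$. Since it does not depend on the sequence, the first two assertions in (5.2) hold for suitable centres $\xi^j(t)$.

Finally, $\|P(t+s)-P(t)\|\to0$ uniformly for $s\in[0,1]$. Translate by $\xi^j(t+s)$ and take weak limits. This shows that each $\xi^j(t+s)$ lies within $o(1)$ of some $\xi^i(t)$. Hence $\max_j|\xi^j(t+s)|\le\max_j|\xi^j(t)|+o(1)$, which gives the last assertion. $\square$

### 5.2. Separation from the Front

Let $v=c/(2\sqrt m)$, which is half the speed of the front. By (3.5),
$$x\le-ct/4\quad\text{and}\quad1-g\le Ce^{-\mu ct/2}\qquad\text{when }\xi_1\le3vt/2 .\tag{5.3}$$
Fix a smooth function $\chi_0:\mathbf R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[3/2,\infty)$.

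**Lemma 5.2.** *Let $U=\chi_0(\xi_1-vt)P$. Then $\|P-U\|_{H^1}+\|\dot U\|\to0$, and for some $\lambda_1>0$,*
$$\epsilon\ddot U+\dot U+J'(U)=f,\qquad\|f(t)\|\le Ce^{-\lambda_1t}.\tag{5.4}$$

**Proof.** By (5.2), $P\to0$ in $H^1(\{\xi_1\ge vt/2\})$. This proves the first claim.

Let $\omega=1/\cosh(\sigma(\xi_1-vt))$ with $0<\sigma\le1$, and set $\Pi=\omega P$. Then
$$(\mathcal P+1)\Pi=[\mathcal P,\omega]P+\omega P^2+\omega h .$$
The first and second derivatives of $\omega$ are bounded by $C\sigma\omega$. Moreover $\omega\le2e^{-\sigma vt/2}$ when $|\xi_1-vt|\ge vt/2$. Using (5.3), we obtain
$$\begin{aligned}\|[\mathcal P,\omega]P\|&\le C\sigma\|(\Pi,\dot\Pi)\|_{\mathcal H},\\ \|\omega P^2\|&\le o(1)\|\Pi\|_{H^1}+Ce^{-\sigma vt/2},\\ \|\omega h\|&\le C\bigl(e^{-\sigma vt/2}+e^{-\mu ct/2}\bigr).\end{aligned}$$
Fix $\sigma$ small. Duhamel's formula from a large initial time and Gronwall's lemma show that $\|(\Pi,\dot\Pi)\|_{\mathcal H}$ decays exponentially.

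With $\chi=\chi_0(\xi_1-vt)$, we have
$$f=\chi h+[\mathcal P,\chi]P+(\chi-\chi^2)P^2 .$$
The first term is exponentially small by (5.3). The other two are supported where $\omega\ge1/\cosh(3/2)$, so they are bounded by $C\|(\Pi,\dot\Pi)\|_{\mathcal H}$. $\square$

### 5.3. At Most One Ground State

The following one-sided inequality reflects the attraction between ground states of the same sign.

**Lemma 5.3.** *Let $N\ge1$. There exist $\delta,C>0$ such that, if $\|U-\sum_{j=1}^NQ(\cdot-\xi^j)\|_{H^1}\le\delta$ and $|\xi^i-\xi^j|\ge1/\delta$ for $i\ne j$, then*
$$J(U)-NJ(Q)\le C\|J'(U)\|_{H^{-1}}^2 .\tag{5.5}$$

**Proof.** Move each centre by at most $1$ so as to minimize the $H^1$ distance to $U$. For small $\delta$ the minimum is interior. Write $Q_j$ for the resulting translates, and set $\Sigma=\sum_jQ_j$ and $\eta=U-\Sigma$. Then $\|\eta\|_{H^1}\le\delta$, and $\eta$ is orthogonal in $H^1$ to all $\partial_iQ_j$.

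We claim that, for small $\delta$, this orthogonality implies
$$\|\eta\|_{H^1}\le C\|(-\Delta+1-2\Sigma)\eta\|_{H^{-1}}.\tag{5.6}$$
Otherwise there is a sequence with $\|\eta\|_{H^1}=1$, with diverging distances between the centres, and with $(-\Delta+1-2\Sigma)\eta\to0$ in $H^{-1}$. After translation to any centre, each weak limit of $\eta$ lies in the kernel of $-\Delta+1-2Q$ and is orthogonal to it. By Theorem A.2 it vanishes. Hence $\int\Sigma\eta^2\to0$, and testing with $\eta$ gives $\|\eta\|_{H^1}\to0$, a contradiction.

Since $J'(U)=J'(\Sigma)+(-\Delta+1-2\Sigma)\eta-\eta^2$, (5.6) gives
$$\|\eta\|_{H^1}\le C\bigl(\|J'(U)\|_{H^{-1}}+\|J'(\Sigma)\|_{H^{-1}}\bigr)$$
for small $\delta$. Expanding $J$ about $\Sigma$, we deduce
$$J(U)\le J(\Sigma)+C\|J'(\Sigma)\|_{H^{-1}}^2+C\|J'(U)\|_{H^{-1}}^2 .\tag{5.7}$$

Let $\mathcal I=\frac12\sum_{i<j}\int Q_iQ_j(Q_i+Q_j)$. By the equation for $Q$, the quadratic cross terms in $J(\Sigma)$ sum to $\mathcal I$. The cubic cross terms sum to at most $-2\mathcal I$. Thus
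$$J(\Sigma)\le NJ(Q)-\mathcal I .$$
Furthermore $J'(\Sigma)=-2\sum_{i<j}Q_iQ_j$, and $Q_iQ_j\le\min(Q_i,Q_j)(Q_i+Q_j)$. Since $\min(Q_i,Q_j)\to0$ uniformly as $\delta\to0$, we have $\|J'(\Sigma)\|_{H^{-1}}^2\le o(1)\mathcal I$. Inserting both bounds in (5.7) proves (5.5). $\square$

**Proof of Theorem 1.1.** The three cases are mutually exclusive. If $T^*<\infty$, then (B) holds by Theorem A.1. Suppose that $T^*=\infty$, so that $\|W(t)\|_Y\to0$ by Proposition 4.2. If $N=0$ in Lemma 5.1, then (S) holds.

Assume $N\ge1$, and let $U$ be as in Lemma 5.2. With $\langle\cdot,\cdot\rangle_{-1}$ the scalar product of $H^{-1}$ and $\kappa_2>0$ small, define
$$H=\frac\epsilon2\|\dot U\|^2+J(U)-NJ(Q)+\kappa_2\epsilon\langle J'(U),\dot U\rangle_{-1},\qquad X=\|\dot U\|^2+\|J'(U)\|_{H^{-1}}^2 .$$
Then $H(t)\to0$, and Lemma 5.3 gives $H\le CX$ for large $t$. By (5.4),
$$\dot H=-\|\dot U\|^2+\int f\dot U+\kappa_2\epsilon\Bigl(\|\dot U\|^2-2\langle U\dot U,\dot U\rangle_{-1}\Bigr)+\kappa_2\langle J'(U),f-\dot U-J'(U)\rangle_{-1}.$$
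Since $|\langle U\dot U,\dot U\rangle_{-1}|\le C\|\dot U\|^2$, we can fix $\kappa_2$ so that
$$\dot H\le-\frac{\kappa_2}2X+Ce^{-2\lambda_1t}.\tag{5.8}$$
Together with $H\le CX$, this implies $H(t)\le Ce^{-\lambda_2t}$ for some $\lambda_2\in(0,\lambda_1)$. Integrating (5.8) over $[t,\infty)$, we find $\int_t^\infty X\le Ce^{-\lambda_2t}$. Hence $\int^\infty\|\dot U\|\,dt<\infty$, and $U(t)$ converges in $L^2$.

In view of (5.2), the centres therefore stay bounded for large $t$. This forces $N=1$, and $\xi^1(t)$ converges to a point $\xi_0$. Thus (T) holds. $\square$

## 6. The Basin of Attraction

**Proof of Theorem 1.2.** *Step 1: $\mathcal S$ and $\mathcal B$ are open.* If $\|\Phi\|_Z\le\delta_0$, the solution is global and $\|p(t)\|\to0$, by Theorem A.1. This excludes (T), so the ball lies in $\mathcal S$. By continuous dependence, $\mathcal S$ is open.

Now let $\Phi_k\to\Phi$, where each $\Phi_k$ gives a global solution. These data lie in a compact set, so Proposition 4.2 bounds the solutions in $Z$ uniformly in $k$ and $t$. By continuous dependence, the solution with data $\Phi$ satisfies the same bound on $[0,T^*)$, and is therefore global. Thus $\mathcal B$ is open.

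*Step 2: $\mathcal B$ and $\mathcal T$ are nonempty.* Choose $k>0$ with $k+\frac32\epsilon k^2<1$, and consider
$$\epsilon\ddot y+\dot y=y+y^2,\qquad y(0)=1,\quad\dot y(0)=k .$$
Whenever $y\ge1$ and $\dot y=ky^{3/2}$, the derivative of $\dot y-ky^{3/2}$ is positive. Hence $\dot y\ge ky^{3/2}$, and $y$ blows up no later than $t=2/k$.

Take $\Phi\in Z$ such that $(u,\dot u)=(-1,-k)$ at $t=0$ on a ball of radius $1+2/(k\sqrt\epsilon)$. By finite speed of propagation, $u=-y(t)$ on the concentric unit ball as long as both exist. So $\Phi\in\mathcal B$. Since $Z$ is connected, the closed set $\mathcal T$ is nonempty. It contains $\partial\mathcal S\cup\partial\mathcal B$.

*Step 3: a consequence of Baire's theorem.* Suppose that $\mathcal T$ contains an open ball, and let $\delta_1>0$ be the constant found in Step 4. For data in this ball, $\mathbf P(t)=(P,\dot P)(t)$ converges in $\mathcal H$. The ball is thus the union over $k\in\mathbf N$ of the relatively closed sets on which
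$$\sup_{t\ge k}\|\mathbf P(t)-\mathbf P(k)\|_{\mathcal H}\le\delta_1/4 .$$
One of these sets has an interior point. Since $\mathbf P(k)$ depends continuously on the data, there exist $k$ and an open ball $O\subset\mathcal T$ such that any two solutions starting in $O$ satisfy
$$\|\mathbf P^\sharp(t)-\mathbf P(t)\|_{\mathcal H}<\delta_1\qquad\text{for all }t\ge k .\tag{6.1}$$

*Step 4: instability.* We show that (6.1) is impossible, for a constant $\delta_1$ depending only on $n,\epsilon,c$. Fix a solution $P$ starting in $O$, with limit $Q_0=Q(\cdot-\xi_0)$. Let $d=P^\sharp-P$ and $\chi=\chi_0(\xi_1/(vt))$. Then $d_1=\chi d$ and $d_2=(1-\chi)d$ satisfy
$$\begin{aligned}(\mathcal P+1-2Q_0)d_1&=\bigl(2(1-g)+2(P-Q_0)+d\bigr)d_1+[\mathcal P,\chi]d,\\(\mathcal P+2g-1)d_2&=(2P+d)d_2-[\mathcal P,\chi]d .\end{aligned}\tag{6.2}$$

Let $-e_0$ be the negative eigenvalue of $L_0=-\Delta+1-2Q_0$, with eigenfunction $\phi_0$. Let $\lambda>0$ solve $\epsilon\lambda^2+\lambda=e_0$, and set $\mathbf e=(\phi_0,\lambda\phi_0)$. The space $\mathcal H$ splits as $\mathbf R\mathbf e\oplus\mathcal H_0$, where $\mathcal H_0$ is invariant under the first linear evolution in (6.2). It is the sum of the decaying mode along $\phi_0$ and the pairs orthogonal to $\phi_0$.

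This evolution is bounded on $\mathcal H_0$ for positive times. Indeed, on pairs $(\eta,\dot\eta)$ orthogonal to $\phi_0$ we have $L_0\ge0$, and
$$\epsilon^2\|\dot\eta\|^2+\epsilon\langle L_0\eta,\eta\rangle+\tfrac12\|\eta\|^2+\epsilon\int\eta\dot\eta$$
is nonincreasing and equivalent to the squared norm. The second linear evolution in (6.2) is the linearization at the front. It is bounded in the norm of $Z$, as one sees by linearizing (A.1) at $\Phi=0$.

Write $(d_1,\dot d_1)=\alpha\mathbf e+\mathbf b$ with $\mathbf b\in\mathcal H_0$, and let
$$\rho=\|\mathbf b\|_{\mathcal H}+\|(1+e^{\gamma x})(d_2,\dot d_2)\|_{\mathcal H}.$$
The commutator in (6.2) has coefficients $O(1/t)$, supported where $x\le0$. Recall also (5.3), and that $P\to Q_0$ in $H^1$. It follows that the $L^2$ norms of the right-hand sides of (6.2), the second with the weight $1+e^{\gamma x}$, are at most
$$\bigl(o(1)+C(|\alpha|+\rho)\bigr)(|\alpha|+\rho),$$
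where $o(1)\to0$ as $t\to\infty$, independently of $d$.

At a large time $t_0\ge k$, prescribe $(d,\dot d)(t_0)=s\chi\mathbf e$ with $s>0$. For small $s$, these data come from a solution starting in $O$, because the Cauchy problem is also well posed backward in time. We have $\alpha(t_0)=(1+o(1))s$ and $\rho(t_0)=o(1)s$ as $t_0\to\infty$.

Let $\delta>0$ be small in terms of $n,\epsilon,c$, and then take $t_0$ large. As long as $\rho\le\alpha\le\delta$, we have $\dot\alpha\ge(\lambda-C\delta)\alpha\ge\lambda\alpha/2$. Duhamel's formula then gives
$$\rho(t)\le C\rho(t_0)+C\delta\int_{t_0}^t\alpha\le C\rho(t_0)+\frac{2C\delta}\lambda\alpha(t)\le\frac12\alpha(t).$$
So the inequality $\rho\le\alpha$ persists until $\alpha$ reaches the value $\delta$. At that time $\|(d,\dot d)\|_{\mathcal H}\ge\delta/C=:\delta_1$, which contradicts (6.1).

Hence $\mathcal T$ is nowhere dense. Each of its points lies in the closure of $\mathcal S\cup\mathcal B$, so $\mathcal T=\partial\mathcal S\cup\partial\mathcal B$. $\square$

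**Proof of Corollary 1.3.** If $u\ge-M$, then $p^3\ge-(M+1)p^2$. For a large constant $C_M$, the quantity $E+C_M\|p\|^2$ therefore controls $\|(p,\dot p)\|_{\mathcal H}^2$. By (4.1) and Gronwall's lemma, it grows at most exponentially. Since $\|aw^2\|\le C\|p\|_{H^1}\|w\|_{H^1}$, Duhamel's formula bounds $\|W\|_Y$ on bounded time intervals. This excludes (B), and so $\|W(t)\|_Y\to0$.

In case (T), $u(t)\to1-Q(\cdot-\xi_0)$ in $L^2_{loc}$, which requires $M\ge Q(0)-1$. Finally, $\frac12(Q')^2-\frac12Q^2+\frac13Q^3$ is a nonincreasing function of $|\xi|$ which tends to $0$. Evaluating it at the origin gives $Q(0)\ge3/2$. $\square$

## Appendix A. Results Quoted from the Literature

Throughout, $1\le n\le4$. The first statement combines Proposition 2.1, Theorem 1.1 and Lemmas 2.2–2.3 of [GR1].

**Theorem A.1.** *Let $\epsilon>0$ and $c\ge2$. The Cauchy problem for (1.4) is locally well posed in $Z$, in the class of mild solutions. The local existence time, and a bound for the solution up to that time, depend only on $\epsilon$, $c$ and $\|\Phi\|_Z$. There exist $\delta_0,K_0>0$ such that, if $\|\Phi\|_Z\le\delta_0$, the solution is global, $\|aw(t)\|\to0$, and*
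$$\sup_{t\ge0}\|W(t)\|_Z\le K_0\|\Phi\|_Z,\qquad\int_0^\infty\!\!\int\bigl(w_t^2+|\nabla w|^2+gw^2\bigr)dz\,dt\le K_0\|\Phi\|_Z^2 .\tag{A.1}$$

The linear part of (1.4) generates a group, so the local theory also applies backward in time.

**Theorem A.2** ([BL], [GNN], [Kw], [We]). *The equation $-\Delta Q+Q=Q^2$ has a positive, radially decreasing solution $Q\in H^1(\mathbf R^n)$, which is smooth and decays exponentially. Every nonzero, nonnegative $H^1$ solution is a translate of $Q$. The operator $-\Delta+1-2Q$ has exactly one negative eigenvalue, which is simple. Its kernel is spanned by $\partial_1Q,\dots,\partial_nQ$.*

The last statement is the concentration-compactness description of Palais–Smale sequences [Li], [BC], with the profiles identified by Theorem A.2.

**Theorem A.3.** *Let $U_k\ge0$ be bounded in $H^1(\mathbf R^n)$, with $J'(U_k)\to0$ in $H^{-1}$. Along a subsequence, there exist $N\ge0$ and points $\xi_k^1,\dots,\xi_k^N$ whose mutual distances tend to infinity, such that*
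$$\Bigl\|U_k-\sum_{j=1}^NQ(\cdot-\xi_k^j)\Bigr\|_{H^1}\to0,\qquad J(U_k)\to NJ(Q).$$
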